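\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\vf}{\mathbf{f}}
\DeclareMathOperator{\adj}{adj}

\title{Deciding Signs and Zeros of Holonomic Sequences\\ for All Initial Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The general procedures for finding the ultimate sign of a holonomic sequence may run forever when the initial values lie on an exceptional hyperplane. We remove this exception for the recurrences $f(n+r)=P_{r-1}(n)f(n+r-1)+\dots+P_0(n)f(n)$ with $P_i\in\Q[x]$ in which $P_{r-1}$ is non-constant and of maximal degree. We show that every rational solution on the hyperplane satisfies a recurrence with constant coefficients. Hence the Ultimate Sign, Positivity and Skolem Problems are decidable for all such recurrences of order two or three, and for a set of density one in every order and degree. The second-order case is the entire class studied by Neumann, Ouaknine and Worrell. We also bound effectively the zeros of all rational solutions of second-order recurrences with linear coefficients, outside an explicit set of recurrences of density zero. Both results are unconditional and rest on the divisibility of Hankel determinants.
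\end{abstract}

\section{Introduction}

Write $\N=\{0,1,2,\dots\}$. A sequence $f=\{f(n)\}_{n\in\N}$ is \emph{holonomic} of order $r$ when it obeys a recurrence
\begin{equation}\label{eq:rec}
f(n+r)=P_{r-1}(n)f(n+r-1)+\dots+P_0(n)f(n)\qquad(n\in\N)
\end{equation}
whose coefficients are rational functions. We call $f$ a \emph{solution} of \eqref{eq:rec}, and a \emph{rational} solution if its terms lie in $\Q$. Denominators of the $P_i$ can be cleared by multiplying $f$ by a hypergeometric sequence, whose signs are known. So from now on the $P_i$ are \emph{polynomials} in $\Q[x]$. A sequence is \emph{C-finite} if it solves such a recurrence, of some order, with constant coefficients. For $r=2$ we write
\begin{equation}\label{eq:PQ}
f(n+2)=P(n)f(n+1)+Q(n)f(n).
\end{equation}

\begin{definition}[\cite{HK25}]
A word $(s_0,\dots,s_{\tau-1})$ over $\{+,-,0\}$ is an \emph{ultimate sign} of $f$ at $N$ if $f(n)$ has the sign $s_{n\bmod\tau}$ whenever $n\ge N$. It is \emph{stable} if all solutions with sufficiently close initial values share it.
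\end{definition}

The input of the \emph{Ultimate Sign Problem} is a recurrence with rational initial values. The task is to output an ultimate sign and an index at which it holds, or to report that there is none. The \emph{Skolem Problem} asks whether some term is zero. The \emph{Positivity} and \emph{Ultimate Positivity Problems} ask whether all terms, or all but finitely many, are positive.

The general algorithms for these problems are partial. Neumann, Ouaknine and Worrell \cite{NOW21} treated \eqref{eq:PQ} with $P$ non-constant and $\deg Q\le\deg P$. Hagihara and Kawamura \cite{HK25} classified the ultimate signs for all second-order recurrences, and gave an algorithm that finds every stable one. Ibrahim and Salvy \cite{IS24} prove positivity in any order when there is a unique simple dominant characteristic root, and Hagihara \cite{Hag26} covers further third-order cases. All these procedures leave out initial values on certain hyperplanes. The hyperplanes are defined by limits, and no general method is known to test whether a rational point lies on one. In order two this test is the \emph{Minimality Problem} \cite{KKL21,HK25}: is $f$ \emph{minimal}, that is, a non-zero solution with $f(n)/g(n)\to0$ for the solutions $g$ independent of $f$?

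Even for the class of \cite{NOW21} this obstacle has remained. For arbitrary degree, termination on all initial values was known for integer-valued $P$ and $Q$ with $\lim|Q(n)/P(n)|<1$, in some cases where the limit is $1$, and, after a modification, for special families; see \cite{NOW21} and \cite[\S2.3]{HK25}.

Our first contribution settles this class and its analogue in every order. Suppose that $P_{r-1}$ is non-constant and has maximal degree among the $P_i$. Then a rational solution either reaches a stable ultimate sign within a computable number of steps, or is C-finite (Theorem~\ref{thm:main}). This gives total algorithms for all four problems in orders two and three. In every order and degree it gives total algorithms for a set of recurrences of density one (Corollary~\ref{cor:decide}). In order two it also solves the Minimality Problem, and tells exactly which of the associated continued fractions are rational (Theorem~\ref{thm:cf}).

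Our second contribution concerns second-order recurrences $A(n)u(n+2)=B(n)u(n+1)+C(n)u(n)$ with linear $A$, $B$, $C$. For all of them outside an explicit set of density zero, we bound the zeros of every non-zero rational solution effectively (Theorem~\ref{thm:zeros} and Corollary~\ref{cor:linear}). This decides the Skolem Problem without a test for minimality. It also covers sequences that have no ultimate sign.

We do not solve the Ultimate Sign Problem for all second-order recurrences. Section~\ref{sec:limits} says where our arguments stop.

\paragraph*{Related work}
For linear coefficients, Kenison et al.\ \cite{KKL21} reduced minimality to identities between periods and similar integrals. More recently, Kenison et al.\ \cite{KKL26} decided positivity for linear coefficients when the characteristic roots are distinct and rational, using transcendence results on $E$-functions and $1$-periods. Theorem~\ref{thm:zeros} deals with irrational and repeated roots, though only with zeros. Bell, Burris and Yeats \cite{BBY12} proved an ineffective Skolem--Mahler--Lech theorem for \eqref{eq:rec} when $P_0$ is a non-zero constant. Nosan et al.\ \cite{NPSW22} used prime divisors to decide membership for hypergeometric sequences with rational parameters.

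The idea of proving that a series is rational by showing that its Hankel determinants are both small and highly divisible is that of the Borel--Dwork criterion \cite{Dwo60}. Perelli and Zannier \cite{PZ84} studied slowly growing integer sequences that are recurrent modulo primes. B\'ezivin and Robba \cite{BR89} (see also \cite{BBR90}) derived the Lindemann--Weierstrass theorem by showing that an unexpectedly slow solution of a particular recurrence must be C-finite. Andr\'e \cite{And00} obtained results of the same kind from the theory of $G$-functions. Theorem~\ref{thm:growth} below is a uniform and finite form of this principle. The inductive sign certificate in Lemma~\ref{lem:cone} is of the kind used in \cite{KP10,NOW21,IS24}.

\section{Results}

For a non-zero rational solution $f$ of \eqref{eq:rec}, scale $f(0),\dots,f(r-1)$ to coprime integers. Let $H(f)$ be the maximum of their absolute values and $3$.

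\subsection{Ultimate signs}

\begin{definition}
The recurrence \eqref{eq:rec} is of \emph{dominant type} if $r\ge2$, $d:=\deg P_{r-1}\ge1$, and $\deg P_i\le d$ for all $i$. In this case we let $c_i$ be the coefficient of $x^d$ in $P_i$, and put $c(t)=\sum_{i<r}c_it^i$.
\end{definition}

The second-order recurrences of dominant type with $Q\ne0$ are exactly those of \cite{NOW21}.

\begin{theorem}\label{thm:main}
From a recurrence of dominant type one can compute a constant $C$ such that every non-zero rational solution $f$ satisfies exactly one of the following.
\begin{enumerate}[(I)]
\item We have $|f(n+1)/f(n)|\to\infty$, and $f$ has a stable ultimate sign at an index at most $C\log H(f)$. This sign is $(+)$ or $(-)$ if $c_{r-1}>0$, and $(+,-)$ or $(-,+)$ if $c_{r-1}<0$.
\item The sequence $f$ is C-finite. For large $n$ it equals $\sum_\lambda R_\lambda(n)\lambda^n$, where the $R_\lambda$ are polynomials and $\lambda$ runs over the non-zero roots of $c$.
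\end{enumerate}
An algorithm, given the recurrence and the initial values, decides which case holds. It outputs the ultimate sign and an index in case (I), and a recurrence with constant coefficients in case (II).
\end{theorem}

\begin{corollary}\label{cor:decide}
Consider the Ultimate Sign, Skolem, Positivity and Ultimate Positivity Problems, with arbitrary rational initial values.
\begin{enumerate}[(1)]
\item All four are decidable for recurrences of dominant type of order $2$ or $3$.
\item Fix $r\ge2$ and $d\ge1$. Among the recurrences \eqref{eq:rec} whose $P_i$ have degree at most $d$ and integer coefficients in $[-X,X]$, a proportion tending to $1$ as $X\to\infty$ are of dominant type and have all their non-zero rational solutions in case (I). One algorithm decides the four problems for all these recurrences. For a fixed recurrence it runs in polynomial time.
\item For recurrences of dominant type of unrestricted order, each of the four problems is Turing-equivalent to the same problem for C-finite sequences.
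\end{enumerate}
\end{corollary}

By Part~(3), the only remaining difficulty for dominant type is the classical one for constant coefficients (see \cite{OW14}).

Theorem~\ref{thm:main} comes from the following lower bound, which needs no assumption on the type.

\begin{theorem}\label{thm:growth}
Let $P_0,\dots,P_{r-1}\in\Z[x]$ have degree at most $d$, where $d\ge1$. Put $\kappa=2rd+1$ and $C_0=\exp(7r)$. If an integer solution $f$ of \eqref{eq:rec} is not C-finite, then for every integer $N\ge C_0$,
\[
\max_{n<2\kappa N}|f(n)|\ \ge\ (N/C_0)^{N/(2r)} .
\]
\end{theorem}

\subsubsection{Connection to continued fractions}

Associated with \eqref{eq:PQ} is the continued fraction
\begin{equation}\label{eq:cf}
\xi=\cfrac{Q(0)}{P(0)+\cfrac{Q(1)}{P(1)+\cdots}}\ .
\end{equation}
For dominant type it converges in $\R\cup\{\infty\}$. The line of slope $-\xi$ in the plane of initial values is the \emph{critical line}, on which the algorithm of \cite{HK25} does not halt.

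\begin{theorem}\label{thm:cf}
Let $P,Q\in\Q[x]$ with $d=\deg P\ge1$ and $\deg Q\le d$, and suppose that $Q$ has no zero in $\N$. Put $\lambda=-\lim_{x\to\infty}Q(x)/P(x)$. The rational minimal solutions of \eqref{eq:PQ} are exactly the sequences $R(n)\lambda^n$ with $R\in\Q[x]\setminus\{0\}$ and
\begin{equation}\label{eq:R}
\lambda^2R(x+2)=\lambda P(x)R(x+1)+Q(x)R(x).
\end{equation}
The Minimality Problem for these recurrences is decidable. If there is no such $R$, then $\xi$ is an irrational real number whose irrationality exponent is at most $8d(4d+1)$.
\end{theorem}

The degree of $R$ is determined by the two leading coefficients of $P$ and $Q$; see \eqref{eq:degree} below. So the existence of $R$ is a question of linear algebra.

\begin{example}
For $P=x^2+1$ and $Q=5x^2+x+1$ we have $\lambda=-5$, and \eqref{eq:degree} would force $\deg R=1/5$. Hence $\xi$ is irrational and every non-zero rational solution has a stable ultimate sign. For $P=x^2-5$ and $Q=2x^2+2x-8$, the sequence $(n+1)(-2)^n$ is a solution, so it is minimal and $\xi=4$. Both examples have $|\lambda|>1$, which is outside the range of \cite[\S2.3]{HK25}.
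\end{example}

\subsection{Zeros for linear coefficients}

Let $A,B,C\in\Q[x]$ have degree at most one, where $A$ has no zero in $\N$, and consider
\begin{equation}\label{eq:linear}
A(n)u(n+2)=B(n)u(n+1)+C(n)u(n).
\end{equation}
After a shift of the index we have $A(-1)\neq0$. Then $f(n)=u(n)\prod_{k=-1}^{n-2}A(k)$ has the same zeros as $u$, and it solves \eqref{eq:PQ} with $P(x)=B(x)$ and $Q(x)=A(x-1)C(x)$. Write
\[
P=a_1x+a_0,\qquad Q=b_2x^2+b_1x+b_0,\qquad
\Delta=a_1^2+4b_2,\qquad \eta=2a_0b_2-a_1(b_1+b_2).
\]
Neither $\Delta$ nor $\eta$ changes under a shift. For rational $a$, $b$, not both zero, let $h(a:b)$ be $\log\max(|a|,|b|)$, computed after scaling $a$ and $b$ to coprime integers.

\begin{theorem}\label{thm:zeros}
Let $P$ and $Q$ be as above, where the roots of $Q$ are rational and lie outside $\N$. Assume one of the following:
\begin{enumerate}[(a)]
\item $b_2\eta\ne0$, and $\Delta$ is not the square of a non-zero rational number;
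\item $a_1=b_2=0$ and $a_0b_1\ne0$.
\end{enumerate}
Then one can compute a constant $C'$ such that every non-zero rational solution $f$ of \eqref{eq:PQ} satisfies
\[
h\bigl(f(n):f(n+1)\bigr)\ \ge\ \tfrac1{60}\,n\log n-C'\bigl(n+\log H(f)\bigr)\qquad(n\ge1).
\]
In particular, $f(n)=0$ implies $n=O(\log H(f))$, with a computable constant.
\end{theorem}

\begin{corollary}\label{cor:linear}
The Skolem Problem is decidable for the recurrences \eqref{eq:linear} with arbitrary rational initial values, except possibly when $b_2\ne0$ and either $\eta=0$ or $\Delta$ is a non-zero rational square.
\end{corollary}

The number $\Delta$ is the discriminant of the characteristic polynomial of \eqref{eq:linear}. Almost all integer quadratic polynomials are irreducible, so the excepted recurrences have density zero.

\begin{example}\label{ex:laguerre}
The Laguerre recurrence $(n+2)u(n+2)=(2n+3-z)u(n+1)-(n+1)u(n)$ has $\Delta=0$ and $\eta=2z$. So Theorem~\ref{thm:zeros} applies to every rational $z\ne0$ and all rational initial values. For $z>0$ the recurrence is of $\Q$-$\Omega$ elliptic type in the terminology of \cite{HK25}, and no non-zero solution has an ultimate sign. For $z=-1$ the value of \eqref{eq:cf} is $1/\delta-2$, where $\delta=\int_0^\infty e^{-t}(1+t)^{-1}dt$ is the Euler--Gompertz constant. A rational minimal solution then exists if and only if $\delta$ is rational. Our bound on the zeros uses no information about $\delta$.
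\end{example}

\subsection{What remains open}\label{sec:limits}

If $\deg Q=\deg P+1$, a minimal solution grows like $n!$ up to an exponential factor. This is compatible with Theorem~\ref{thm:growth}, so our method does not decide minimality there. This first case beyond dominant type already contains the constant $\delta$ of Example~\ref{ex:laguerre}. The proof of Theorem~\ref{thm:zeros} needs many primes at which a certain trace is non-zero. In the cases excepted in Corollary~\ref{cor:linear}, which include the Legendre recurrence, there are only finitely many such primes.

\section{Proof of the Main Results}

We prove Theorems~\ref{thm:main} and~\ref{thm:growth} in Section~\ref{sec:main} and Theorem~\ref{thm:zeros} in Section~\ref{sec:zeros}. The lemmas stated on the way are proved in Section~\ref{sec:lemmas}.

Let $\vf(n)$ be the column vector $(f(n),\dots,f(n+r-1))^{\mathsf T}$, and let $M(x)$ be the companion matrix of \eqref{eq:rec}, so that $\vf(n+1)=M(n)\vf(n)$. Let $E$ be the shift, $(Ef)(n)=f(n+1)$. The letter $p$ denotes a prime, and $\nu_p$ is the $p$-adic valuation. We put
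\[
\Phi_p(x)=M(x+p-1)\cdots M(x+1)M(x),\qquad
D_N=\det\bigl(f(i+j)\bigr)_{0\le i,j<N},\qquad D_0=1.
\]
We use the classical estimates of Chebyshev and Mertens:
\begin{equation}\label{eq:primes}
\sum_{p\le N}\log p\le N\log4,\qquad
\sum_{p\le N}1=O\Bigl(\frac N{\log N}\Bigr),\qquad
\Bigl|\sum_{p\le N}\frac{\log p}p-\log N\Bigr|\le2 .
\end{equation}

For a non-zero integer $L$, replacing $f(n)$ by $L^nf(n)$ replaces $P_i$ by $L^{r-i}P_i$. It changes $\log H(f)$ and $h(f(n):f(n+1))$ by bounded amounts, and it multiplies $\Delta$ and $\eta$ by $L^2$ and $L^3$. We may also multiply $f$ by a rational constant. So \emph{throughout this section the $P_i$ have integer coefficients and $f$ is an integer solution}. In Theorems~\ref{thm:main} and~\ref{thm:zeros} we further assume that the initial values are coprime, and we write $H=H(f)$. In Theorem~\ref{thm:main} we choose the sign of $L$ so that $c_{r-1}>0$.

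\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:growth}}\label{sec:main}

Modulo $p$ the coefficients of \eqref{eq:rec} have period $p$. This makes the Hankel determinants $D_N$ highly divisible.

\begin{lemma}\label{lem:div}
For every prime $p$ and every $N$, we have $\nu_p(D_N)\ge N^2/(2rp)-N$.
\end{lemma}

To use this at a prescribed scale, we need a non-zero determinant at that scale.

\begin{lemma}\label{lem:nonzero}
Let $d\ge1$ bound the degrees of the $P_i$, let $\kappa=2rd+1$, and let $N\ge r$.
\begin{enumerate}[(1)]
\item If $q\in\Q[t]$ has degree less than $N$ and $q(E)f$ vanishes at all $n<\kappa N$, then $q(E)f=0$.
\item If $f$ is not C-finite, then $D_{N'}\ne0$ for some $N'$ with $N\le N'\le\kappa N$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Take $N'$ from Lemma~\ref{lem:nonzero}~(2), and let $F$ be the maximum in the statement. Since $D_{N'}$ is a non-zero integer, Lemma~\ref{lem:div} and \eqref{eq:primes} give
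\[
\log|D_{N'}|\ \ge\ \sum_{p\le N'}\Bigl(\frac{N'^2}{2rp}-N'\Bigr)\log p\ \ge\ \frac{N'^2}{2r}(\log N'-2)-N'^2\log4 .
\]
On the other hand, $|D_{N'}|\le N'!\,F^{N'}\le(2^{N'}F)^{N'}$. As $2+2r\log8\le7r$, we get $F\ge(N'/C_0)^{N'/(2r)}$. The right-hand side increases with $N'$ for $N'\ge C_0$.
\end{proof}

The next lemma says that a solution grows at most exponentially until its sign is certified.

\begin{lemma}\label{lem:cone}
From a recurrence of dominant type with $c_{r-1}>0$ one can compute integers $K,C_1\ge1$ and $n_0$ with the following properties. Let $g$ be a real solution, and consider the condition
\begin{equation}\label{eq:cone}
|g(n+r-1)|>K\max_{0\le i<r-1}|g(n+i)| .
\end{equation}
\begin{enumerate}[(1)]
\item If \eqref{eq:cone} holds at some $n\ge n_0$, then $g(n+r)/g(n+r-1)\ge P_{r-1}(n)/2>K$, and \eqref{eq:cone} holds at $n+1$.
\item If \eqref{eq:cone} fails for all $n$ with $n_0\le n<n_1$, then $|g(n)|\le C_1K^n\max_{i<r}|g(i)|$ for all $n<n_1$.
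\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute an integer $N=O(\log H)$ with $N\ge C_0(2K^{2\kappa})^{2r}$ and $2^N>C_1H$. Then
\begin{equation}\label{eq:N}
(N/C_0)^{N/(2r)}>C_1HK^{2\kappa N}.
\end{equation}
The algorithm tests \eqref{eq:cone} for $f$ at every $n$ with $n_0\le n<2\kappa N$.

Suppose that the test succeeds at $n$. By Lemma~\ref{lem:cone}~(1), all terms from $f(n+r-1)$ on have the same non-zero sign, and their successive ratios tend to infinity. Condition \eqref{eq:cone} is open, so the sign is stable. This is case (I). It excludes case (II), because C-finite sequences grow at most exponentially.

Suppose that every test fails. Lemma~\ref{lem:cone}~(2) gives $|f(n)|\le C_1HK^{2\kappa N}$ for $n<2\kappa N$. By \eqref{eq:N} and Theorem~\ref{thm:growth}, $f$ is C-finite. We find a monic $q\in\Q[t]$ with $q(E)f=0$ by enumeration, checking each candidate with Lemma~\ref{lem:nonzero}~(1).

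For $n\ge\deg q$ we have $f(n)=\sum_\lambda R_\lambda(n)\lambda^n$ with distinct non-zero $\lambda$. The sequences $\lambda^n$ are linearly independent over the polynomials. Hence each $R=R_\lambda$ satisfies
\begin{equation}\label{eq:Rgeneral}
\lambda^rR(x+r)=\sum_{i<r}\lambda^iP_i(x)R(x+i).
\end{equation}
If $R\ne0$, comparing the coefficients of $x^{d+\deg R}$ gives $c(\lambda)=0$.
\end{proof}

For later use we compare the next coefficients in \eqref{eq:Rgeneral} too. Let $\tilde c_i$ be the coefficient of $x^{d-1}$ in $P_i$, and put $\tilde c(t)=\sum_{i<r}\tilde c_it^i$. For $R\ne0$ we obtain
\begin{equation}\label{eq:degree}
\lambda c'(\lambda)\deg R+\tilde c(\lambda)=
\begin{cases}\lambda^r&\text{if }d=1,\\0&\text{if }d\ge2.\end{cases}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:zeros}}\label{sec:zeros}

Here $r=2$. We put $d=\deg Q\in\{1,2\}$, so that $\deg P\le d/2$. All implied constants can be computed from $P$ and $Q$.

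The solutions now grow like $n!^{d/2}$, so Lemma~\ref{lem:div} alone is too weak. But if $f(n)=0$, then $\gcd(f(n),f(n+1))$ is also about $n!^{d/2}$. We show that so large a common divisor must already be present, in proportion, in the earlier terms. It then accounts for the whole size of $D_N$, and Lemma~\ref{lem:div} supplies the excess that gives a contradiction.

Call $p$ \emph{good} if $p\nmid2b_2\eta$ in case (a), or $p\nmid2a_0b_1$ in case (b). Fix $n\ge600$, since smaller $n$ are absorbed in $C'$. Put
\[
w_p(k)=\min\bigl(\nu_p(f(k)),\nu_p(f(k+1))\bigr),\qquad
\delta_p=\nu_p\Bigl(\prod_{k<n}Q(k)\Bigr),\qquad
\varepsilon_p=\Bigl|\delta_p-\frac{dn}p\Bigr| .
\]

\begin{lemma}\label{lem:size}
\begin{enumerate}[(1)]
\item There is a computable $C_2$ such that, for all $k\in\N$,
\[
C_2^{-k}\,k!^{d/2}\le\max(|f(k)|,|f(k+1)|)\le H\,C_2^k\,k!^{d/2}.
\]
\item Let $n/600\le N\le n$, and let $S$ be the set of good primes up to $N$. Then
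\[
\sum_{p\in S}\varepsilon_p\log p+\sum_{p\notin S}\delta_p\log p=O(n).
\]
\end{enumerate}
\end{lemma}

Let $t_p\in\F_p$ be the trace of $\Phi_p(0)$ modulo $p$. We call a good prime \emph{ordinary} if $t_p\ne0$.

\begin{lemma}\label{lem:trace}
Let $p$ be odd. If $p\nmid b_2$, then $t_p=\dfrac{\eta}{2b_2}\bigl(1-\Delta^{(p-1)/2}\bigr)$. If $a_1=b_2=0$, then $t_p=a_0$.
\end{lemma}

\begin{lemma}\label{lem:val}
We have $w_p(n)\le\delta_p$ for every prime $p$. If $p$ is good and $0\le k\le n$, then the following hold.
\begin{enumerate}[(1)]
\item If $p$ is ordinary, then $w_p(k)\ge\min\bigl(w_p(n),\,d\lfloor k/p\rfloor\bigr)$.
\item Otherwise $d=2$, $w_p(k)\ge k/p-2$, and $w_p(n)\le\delta_p-n/p+2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
By Lemma~\ref{lem:size}~(1), $f$ is not C-finite. Apply Lemma~\ref{lem:nonzero}~(2) to $\lfloor n/300\rfloor$, noting that $\kappa\le9$. We get an $N$ with
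\[
n/600\le N\le n/32\qquad\text{and}\qquad D_N\ne0.
\]
Let $S$ be the set of good primes up to $N$. For $p\in S$, put $\theta_p=d$ if $p$ is ordinary, and $\theta_p=d/2$ otherwise. We claim that
\begin{equation}\label{eq:local}
\nu_p(D_N)\ \ge\ \frac{15}{16}\cdot\frac{N^2}n\,w_p(n)+\frac1{16}\cdot\frac{\theta_pN^2}p-O\bigl(n(1+\varepsilon_p)\bigr)\qquad(p\in S).
\end{equation}

First let $p$ be ordinary with $w_p(n)<2dN/p$. The two main terms in \eqref{eq:local} add up to at most
\[
\frac{N^2}p\Bigl(\frac{2dN}n+\frac d{16}\Bigr)\le\frac{N^2}{4p},
\]
so the claim follows from Lemma~\ref{lem:div}.

For every other $p\in S$, Lemma~\ref{lem:val} gives
\[
\nu_p(f(k))\ge\frac{\theta_pk}p-2\quad(k<2N),\qquad w_p(n)\le\frac{\theta_pn}p+\varepsilon_p+2 .
\]
In each term of the expansion of $D_N$ the indices add up to $N(N-1)$. So the first inequality gives $\nu_p(D_N)\ge\theta_pN^2/p-O(N)$. The second gives $\theta_pN^2/p\ge(N^2/n)w_p(n)-O(n(1+\varepsilon_p))$. Applying this to fifteen sixteenths of $\theta_pN^2/p$ proves \eqref{eq:local}.

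By Lemma~\ref{lem:trace}, every good prime is ordinary in case (b) and when $\Delta=0$. Otherwise $\Delta$ is not a square, and the good primes with $\bigl(\frac\Delta p\bigr)=-1$ are ordinary. This condition selects half of the reduced residue classes modulo $4|\Delta|$. We use Mertens' theorem for progressions \cite[Theorem~7.3]{Apo76}: for $a$ coprime to $m$, the sum of $(\log p)/p$ over the primes $p\le N$ with $p\equiv a\pmod m$ is $(\log N)/\varphi(m)+O_m(1)$. Its constant is computable, since the non-zero numbers $L(1,\chi)$ in its proof are. Therefore, in all cases,
\[
\sum_{p\in S}\theta_p\frac{\log p}p\ \ge\ \frac{3d}4\log n-O(1).
\]

Let $G=\gcd(f(n),f(n+1))$. Since $w_p(n)\le\delta_p$, Lemma~\ref{lem:size}~(2) shows that $\sum_{p\in S}w_p(n)\log p=\log G-O(n)$. Multiply \eqref{eq:local} by $\log p$ and sum over $S$. By \eqref{eq:primes} and Lemma~\ref{lem:size}~(2), the errors add up to $O(n^2)$. Thus
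\[
\log|D_N|\ \ge\ \frac{15}{16}\cdot\frac{N^2}n\log G+\frac{3d}{64}N^2\log n-O(n^2).
\]
On the other hand, $|f(k)|\le HC_2^kn^{dk/2}$ for $k<2N$, so
\[
\log|D_N|\ \le\ \frac d2N^2\log n+N\log H+O(n^2).
\]
Comparing the two bounds yields $\log G\le\frac{29d}{60}\,n\log n+O(n+\log H)$. With the lower bound in Lemma~\ref{lem:size}~(1), we obtain
\[
h\bigl(f(n):f(n+1)\bigr)=\log\max(|f(n)|,|f(n+1)|)-\log G\ \ge\ \frac d{60}\,n\log n-O(n+\log H).
\]
If $f(n)=0$, the left-hand side is $0$, and so $n=O(\log H)$.
\end{proof}

\subsection{Proof of the lemmas}\label{sec:lemmas}

Let $\phi\colon\Q[t]\to\Q$ be the linear map with $\phi(t^n)=f(n)$. If $\beta_i$ is a monic polynomial of degree $i$ for each $i<N$, then a unitriangular change of basis gives
\begin{equation}\label{eq:basis}
D_N=\det\bigl(\phi(\beta_i\beta_j)\bigr)_{0\le i,j<N}.
\end{equation}
We write $e_1$ for the row vector $(1,0,\dots,0)$.

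\begin{proof}[Proof of Lemma~\ref{lem:div}]
Let $\chi\in\Z[t]$ be the characteristic polynomial of $\Phi_p(0)$. It is monic of degree $r$. Modulo $p$, each $\Phi_p(n)$ is a cyclic rearrangement of the product $\Phi_p(0)$, so it has the same characteristic polynomial. Hence $\chi(\Phi_p(n))\equiv0\pmod p$. We claim that
\begin{equation}\label{eq:half}
\nu_p\bigl((\chi(E^p)^kf)(n)\bigr)\ge k/2\qquad(n,k\in\N).
\end{equation}

Fix $n$. On row vectors $U\in\Z[y]^r$ define the additive map $(\tau U)(y)=U(y+1)\Phi_p(n+py)$. Induction on $j$ gives $f(n+p(m+j))=(\tau^je_1)(m)\,\vf(n+pm)$ for all $m\in\N$. Hence
\[
(\chi(E^p)^kf)(n)=(\chi(\tau)^ke_1)(0)\,\vf(n).
\]
Let $W_k$ be the group of polynomials $\sum_j\gamma_jy^j\in\Z[y]$ with $2\nu_p(\gamma_j)\ge k+j$ for all $j$. The following facts are immediate from this definition.
\begin{itemize}
\item We have $\Z\subseteq W_0$, $W_kW_l\subseteq W_{k+l}$, and $pW_k\subseteq W_{k+1}$.
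\item If $U\in W_k$, then $U(y+1)-U(y)\in W_{k+1}$.
\item The entries of $\Phi_p(n+py)-\Phi_p(n)$ lie in $W_1$, because they have no constant term and $p^j$ divides the coefficient of $y^j$.
\end{itemize}
So $\tau$ preserves each $(W_k)^r$. On the $\F_p$-vector space $(W_k/W_{k+1})^r$ it acts as right multiplication by $\Phi_p(n)$. Therefore $\chi(\tau)$ maps $(W_k)^r$ into $(W_{k+1})^r$. It follows that $\chi(\tau)^ke_1\in(W_k)^r$, and taking constant terms proves \eqref{eq:half}.

Now put $k_i=\lfloor i/(rp)\rfloor$, and use $\beta_i=t^{\,i-rpk_i}\chi(t^p)^{k_i}$ in \eqref{eq:basis}. By \eqref{eq:half}, the $(i,j)$ entry has valuation at least $(k_i+k_j)/2$. Hence $\nu_p(D_N)\ge\sum_{i<N}k_i$. Since $k_i\ge(i+1)/(rp)-1$, this sum is at least $N^2/(2rp)-N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nonzero}]
(1) Let $g=q(E)f$. On row vectors over $\Q(x)$ define $(\sigma U)(x)=U(x+1)M(x)$, and put $U_i=\sigma^iq(\sigma)e_1$. Then $g(n+i)=U_i(n)\vf(n)$, and the entries of $U_i$ are polynomials of degree at most $d(N+i)$.

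Let $\rho\le r$ be least such that $U_\rho$ lies in the $\Q(x)$-span $V$ of $U_0,\dots,U_{\rho-1}$. If $\rho=0$, then $g=0$, so assume $\rho\ge1$. The space $V$ is stable under $\sigma$. Thus all $U_i$ lie in $\Lambda=V\cap\Q[x]^r$, which is a free $\Q[x]$-module of rank $\rho$. Let $\Lambda_i\subseteq\Lambda$ be the $\Q[x]$-span of $U_0,\dots,U_{i-1}$.

Express $U_0,\dots,U_{\rho-1}$ in a basis of $\Lambda$. The determinant of the resulting matrix has degree $\dim_\Q\Lambda/\Lambda_\rho$. It divides every $\rho\times\rho$ minor of the matrix with rows $U_0,\dots,U_{\rho-1}$, and one of these minors is non-zero. Hence
\[
\dim_\Q\Lambda/\Lambda_\rho\le rd(N+r)\le2rdN .
\]
So $\Lambda_{i+1}=\Lambda_i$ for some $i\le r+2rdN\le\kappa N$. This gives polynomials $\gamma_j$ with $g(n+i)=\sum_{j<i}\gamma_j(n)g(n+j)$ for all $n\in\N$. The first $i$ terms of $g$ vanish, so $g=0$.

(2) This is Kronecker's argument. Suppose that $D_N=\dots=D_{\kappa N}=0$. Let $k<N$ be largest with $D_k\ne0$. There is a monic $q$ of degree $k$ with $\phi(qt^j)=0$ for $j<k$. The sequence $g=q(E)f$ has terms $g(j)=\phi(qt^j)$, and it is non-zero because $f$ is not C-finite. Let $j$ be least with $g(j)\ne0$. By (1), we have $k\le j<\kappa N$.

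Compute $D_{j+1}$ by \eqref{eq:basis} with the basis $1,\dots,t^{k-1},q,qt,\dots,qt^{j-k}$. The matrix is block diagonal, and its first block has determinant $D_k$. In the second block, the entry $\phi(q^2t^{a+b})$ is $0$ for $a+b<j-k$ and is $g(j)$ for $a+b=j-k$. Hence $D_{j+1}=\pm D_k\,g(j)^{j-k+1}\ne0$. This is a contradiction, as $k<j+1\le\kappa N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cone}]
By the assumption on the degrees, we can compute $K\ge1$ and $n_0$ such that
\[
\sum_{i<r-1}|P_i(n)|\le\frac K2P_{r-1}(n)\quad\text{and}\quad P_{r-1}(n)>2K\qquad(n\ge n_0).
\]
(1) Dividing \eqref{eq:rec} by $g(n+r-1)$ gives the bound on the ratio. The term $g(n+r-1)$ is the largest in absolute value among $g(n),\dots,g(n+r-1)$, so \eqref{eq:cone} holds at $n+1$.

(2) Compute $C_1$ such that every solution satisfies $|g(n)|\le C_1\max_{i<r}|g(i)|$ for $n<n_0+r$. Each later term of index below $n_1$ is, in absolute value, at most $K$ times an earlier one. The bound follows by induction.
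\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:size}]
(1) Put $s(k)=(k+1)^{d/2}$ and $z(k)=k!^{-d/2}\bigl(f(k),f(k+1)/s(k)\bigr)^{\mathsf T}$. Then
\[
z(k+1)=\begin{pmatrix}0&1\\[2pt] \dfrac{Q(k)}{s(k)s(k+1)}&\dfrac{P(k)}{s(k+1)}\end{pmatrix}z(k).
\]
These matrices and their inverses are uniformly bounded, because $\deg P\le d/2$ and $Q$ has degree $d$ and no zero in $\N$. The maximum norm of $z(0)$ lies in $[1,H]$, and $1\le s(k)\le2^k$. The claim follows.

(2) Write $Q$ as an integer times $d$ primitive linear polynomials. Their values at $k<n$ are non-zero and at most $C_3n$ in absolute value, for a constant $C_3\ge1$. Let $p$ be good. Then $p^i$ divides a given factor for $n/p^i+O(1)$ values of $k<n$, and for none if $p^i>C_3n$. So $\delta_p=0$ for $p>C_3n$, and
\[
\varepsilon_p=O\Bigl(\frac n{p^2}+\frac{\log n}{\log p}\Bigr)\qquad(p\le C_3n).
\]
By \eqref{eq:primes}, the sum of $\varepsilon_p\log p$ over the good $p\le C_3n$ is $O(n)$. So is the sum of $(dn/p)\log p$ over $N<p\le C_3n$. Finally, the same count gives $\delta_p=O(n)$ for each of the finitely many primes that are not good.
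\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
We compute in $\F_p$. Since $M(k)=\bigl(\begin{smallmatrix}0&1\\Q(k)&P(k)\end{smallmatrix}\bigr)$, the trace $t_p$ is a sum over the tilings of the cycle $\Z/p\Z$ by singletons $\{k\}$ and pairs $\{k-1,k\}$. A singleton has weight $P(k)$, a pair has weight $Q(k)$, and a tiling contributes the product of its weights. The tiling without pairs contributes $\prod_kP(k)=a_0(1-a_1^{p-1})$.

Rotation acts freely on the other tilings. There are $\frac p{p-l}\binom{p-l}l$ tilings with $l\ge1$ pairs, so they form $\frac1{p-l}\binom{p-l}l$ orbits. For one such tiling, put
\[
g(x)=\prod_{\{k\}}P(x+k)\prod_{\{k-1,k\}}Q(x+k).
\]
Its orbit contributes $\sum_{j\in\F_p}g(j)$. As $\deg g\le p$, this is minus the coefficient of $x^{p-1}$ in $g$. That coefficient is
\[
a_1^{p-1-2l}b_2^{l-1}\Bigl(a_1b_2\Bigl(\sum_{\{k\}}k+\sum_{\{k-1,k\}}2k\Bigr)+(p-2l)a_0b_2+l\,a_1b_1\Bigr).
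\]
The elements of $\F_p$ add up to $0$, so the two inner sums add up to $l$. Hence the orbit contributes $l\,\eta\,a_1^{p-1-2l}b_2^{l-1}$.

If $a_1=b_2=0$, then $\eta=0$, and so $t_p=a_0$. Now let $p\nmid b_2$. For $1\le l\le(p-1)/2$ we have
\[
\frac l{p-l}\binom{p-l}l=-\frac{(-1)^l}2\binom{2l}l=-\frac{4^l}2\binom{(p-1)/2}l
\]
in $\F_p$. The binomial theorem then gives
\[
t_p=a_0(1-a_1^{p-1})+\frac\eta{2b_2}\bigl(a_1^{p-1}-\Delta^{(p-1)/2}\bigr).
\]
If $p\nmid a_1$, this is the stated formula. If $p\mid a_1$, it is too, since then $\eta/(2b_2)=a_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:val}]
Put $T(k)=M(k-1)\cdots M(0)$. We have $w_p(0)=0$, and $w_p$ is non-decreasing because the matrices are integral. Since $\det T(n)=\pm\prod_{k<n}Q(k)$, the identity
\begin{equation}\label{eq:adj}
\adj(T(n))\,\vf(n)=\det(T(n))\,\vf(0)
\end{equation}
gives $w_p(n)\le\delta_p$.

Let $p$ be good, and put $\Psi_m=\Phi_p(pm)$. All $\Psi_m$ reduce to the same matrix $\Psi$ modulo $p$, which has trace $t_p$. Each linear factor of $Q$ vanishes modulo $p$ once in every $p$ consecutive integers, so $p^d\mid\det\Psi_m$.

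(1) The eigenvalues of $\Psi$ are $0$ and $t_p\ne0$, so its kernel and image are complementary lines. Let $z_m\in\F_p^2\setminus\{0\}$ be the reduction of $p^{-w_p(pm)}\vf(pm)$. Let $m_0\le\infty$ be the least $m$ with $z_m\notin\ker\Psi$.

If $z_m\notin\ker\Psi$, then $w_p(pm+p)=w_p(pm)$ and $z_{m+1}=\Psi z_m\notin\ker\Psi$. So $w_p$ is constant from $pm_0$ on. Thus $w_p(k)=w_p(n)$ if $pm_0\le k\le n$.

If $m+1<m_0$, then $\adj(\Psi)z_{m+1}=(t_pI-\Psi)z_{m+1}=t_pz_{m+1}\ne0$. Hence the identity $\adj(\Psi_m)\vf(pm+p)=\det(\Psi_m)\vf(pm)$ gives
\[
w_p(pm+p)=w_p(pm)+\nu_p(\det\Psi_m)\ge w_p(pm)+d .
\]
Thus $w_p(k)\ge d\lfloor k/p\rfloor$ if $k<pm_0$.

(2) By Lemma~\ref{lem:trace} we are in case (a), so $d=2$. We claim that $p^{m-1}$ divides all entries of $T(pm)=\Psi_{m-1}\cdots\Psi_0$ for $m\ge1$. This is clear if $\Psi=0$. Otherwise $\Psi$ is non-zero and nilpotent. In a suitable basis of $\Z^2$, every $\Psi_m$ then has its upper right entry prime to $p$ and its other entries divisible by $p$. As $p^2\mid\det\Psi_m$, the lower left entry is divisible by $p^2$. So with $J=\operatorname{diag}(1,p)$, all entries of $J^{-1}\Psi_mJ$ are divisible by $p$. We multiply these matrices and conjugate back, which loses at most one factor $p$. This proves the claim.

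Hence all entries of $T(k)$ have valuation at least $\lfloor k/p\rfloor-1\ge k/p-2$. This gives the bound on $w_p(k)$. The matrix $\adj(T(n))$ has the same entries as $T(n)$ up to sign, so \eqref{eq:adj} gives $w_p(n)+n/p-2\le\delta_p$.
\end{proof}

\section{Proof of the Other Results}

\subsection{Proof of Corollaries~\ref{cor:decide} and~\ref{cor:linear}}

\begin{proof}[Proof of Corollary~\ref{cor:decide}]
The zero solution is trivial. In case (I) of Theorem~\ref{thm:main}, all four problems are solved by inspecting $O(\log H(f))$ terms. For a fixed recurrence this takes polynomial time.

(1) In case (II) the polynomial $c$ has degree at most $2$. So from a computable index on, $f$ is an explicit sum of at most two non-zero terms $R_\lambda(n)\lambda^n$.

Suppose that for some $\tau\ge1$ every $\lambda^\tau$ that occurs is a positive real number. This is decidable, and it holds if the $\lambda$ are real. On each residue class modulo $\tau$, the sequence is then a real exponential polynomial with positive algebraic bases. It either vanishes identically or has the sign of its leading term from a computable index on. This solves all four problems.

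Otherwise $f(n)=R(n)\lambda^n+\overline{R(n)\lambda^n}$, where $R\ne0$ and $\alpha=\lambda/\bar\lambda$ is not a root of unity. Along every arithmetic progression the powers of $\lambda/|\lambda|$ are dense in the unit circle, so $f$ takes both signs infinitely often there. Thus $f$ has no ultimate sign and is not ultimately positive. If $f(n)=0$ and $R(n)\ne0$, then $\alpha^n=-\overline{R(n)}/R(n)$. The logarithmic Weil height of the left-hand side is $n$ times a computable positive number, and that of the right-hand side is effectively $O(\log n)$. This bounds the zeros.

(2) Fix $\varepsilon>0$. Consider the vectors in $[-1,1]^r$ whose first or last coordinate is zero, or which are the coefficients of a polynomial with a multiple root. They form a closed set of measure zero. So there is a compact set disjoint from it that, for large $X$, contains $(c_0,\dots,c_{r-1})/X$ for all but a proportion $\varepsilon$ of the recurrences. These recurrences are of dominant type. The roots $\lambda$ of $c$ are bounded, and $|\lambda c'(\lambda)|/X$ and $|c_0|/X$ are bounded away from zero. Hence there is an $m=m(\varepsilon)$ that bounds both the zeros of $P_0$ and any value of $\deg R$ satisfying \eqref{eq:degree}.

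With all other coefficients fixed, each choice of $\lambda$ and of $\deg R\le m$ satisfies \eqref{eq:degree} for at most one value of $\tilde c_0$. Likewise, each $n\le m$ is a zero of $P_0$ for at most one value of its constant coefficient. Discarding these cases removes a proportion $O_\varepsilon(1/X)$. For the remaining recurrences, a solution in case (II) is eventually zero. It is then identically zero, because $P_0$ has no zero in $\N$. As $\varepsilon$ was arbitrary, the claim follows.

(3) Theorem~\ref{thm:main} gives one reduction. Conversely, let $q(E)f=0$ with $q$ monic and non-constant. Then $f$ also satisfies $(q(E)f)(n+1)=n\,(q(E)f)(n)$, which is a recurrence of dominant type with $d=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
If $P=0$ or $Q=0$, the problem reduces to first-order recurrences and is trivial. Otherwise we shift the index past the zeros of $Q$ and check the skipped terms directly. If the shifted solution is zero, we are done. If $b_2\ne0$, Theorem~\ref{thm:zeros}~(a) applies outside the excepted cases. If $b_2=0$ and $a_1\ne0$, the recurrence \eqref{eq:PQ} is of dominant type, and Corollary~\ref{cor:decide}~(1) applies. If $b_2=a_1=0$ and $b_1\ne0$, Theorem~\ref{thm:zeros}~(b) applies. In the remaining case $P$ and $Q$ are constant, and we argue as in the proof of Corollary~\ref{cor:decide}~(1).
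\end{proof}

\subsection{Proof of Theorem~\ref{thm:cf}}

\begin{proof}
Replacing $(P,Q)$ by $(LP,L^2Q)$ multiplies $\xi$ and $\lambda$ by $L$. So we may assume that $P,Q\in\Z[x]$ and that $P$ has a positive leading coefficient.

Consider the real initial values whose solutions satisfy \eqref{eq:cone} at some $n\ge n_0$. According to the ultimate sign, they form two disjoint open subsets of $\R^2\setminus\{0\}$. Both are non-empty, because $Q$ has no zero in $\N$. By connectedness, some real solution $u\ne0$ belongs to neither. Lemma~\ref{lem:cone} shows that $u(n)=O(K^n)$, while the solutions in the two sets grow faster than any exponential. Hence so does every solution independent of $u$. The minimal solutions are therefore the non-zero multiples of $u$.

It follows that a non-zero rational solution is minimal exactly when it falls in case (II) of Theorem~\ref{thm:main}, and this is decidable. The only root of $c$ is $\lambda$. So such a solution equals $R(n)\lambda^n$ for large $n$, where $R\in\Q[x]$ satisfies \eqref{eq:R}. The recurrence can be run backwards, so $R\ne0$, $\lambda\ne0$, and the equality holds for all $n$. Conversely, a non-zero $R$ satisfying \eqref{eq:R} forces $\lambda\ne0$ and gives a non-zero solution of at most exponential growth, which is minimal.

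Now suppose that there is no such $R$. Let $g_0$ and $g_1$ be the solutions with initial values $(1,0)$ and $(0,1)$. The convergents of \eqref{eq:cf} are the ratios $g_0(n)/g_1(n)$ for $n\ge2$. No non-zero multiple of $u$ is rational, so we can scale $u$ to the form $g_0-\xi'g_1$ with $\xi'$ irrational. Since $u(n)/g_1(n)\to0$, the continued fraction converges to $\xi=\xi'$.

Let $a$ and $b$ be integers, with $b$ large. The non-zero integer solution
\[
f=bg_0-ag_1=bu+(b\xi-a)g_1
\]
is not C-finite. Let $N\ge C_0$ be least such that $(N/C_0)^{N/4}\ge2b\max_{n<2\kappa N}|u(n)|$, where $\kappa=4d+1$. Since $u(n)=O(K^n)$, we have $N\log N\le(4+o(1))\log b$ as $b\to\infty$. Theorem~\ref{thm:growth} and $u(0)=1$ give
\[
|b\xi-a|\max_{n<2\kappa N}|g_1(n)|\ \ge\ b .
\]
The recurrence gives $\log|g_1(n)|\le dn\log n+O(n)$. Hence
\[
|\xi-a/b|\ \ge\ \exp\bigl(-(2\kappa d+o(1))N\log N\bigr)\ \ge\ b^{-8d(4d+1)-o(1)} . \qedhere
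\]
\end{proof}

\end{document}
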